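\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thmagain}{Theorem}
\newtheorem*{coragain}{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Hloc}{H^1_{\rm loc}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
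\newcommand{\one}{{\mathbf 1}}

\title{On locally inner endomorphisms of semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a finitely generated field of characteristic zero and let $G$ be a semisimple $k$-group with centre $Z$. We show that the locally inner endomorphisms of the abstract group $G(k)$, taken modulo the inner ones, form a subgroup of the first local cohomology group of $Z$. For $G$ absolutely almost simple, it follows that they are all inner, as conjectured by Kunyavski\u\i, unless $8$ divides the order of $Z$. In the remaining case we disprove the conjecture, already over $\Q$, for both isotropic and anisotropic groups.

We also prove the conjecture for $S$-arithmetic groups with finite central congruence kernel, and hence for all irreducible non-cocompact lattices of higher rank.
\end{abstract}

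\section{Introduction}

Let $\Gamma$ be a group. An endomorphism of $\Gamma$ is called \emph{locally inner} if it sends every element to one of its conjugates. The question below goes back to Burnside, and is often referred to as the \emph{Hasse principle} for $\Gamma$.

\bigskip\noindent{\sc Problem}: \emph{Let $\varphi$ be an endomorphism of $\Gamma$. Suppose that for each $\gamma\in\Gamma$ we can find $\delta_\gamma\in\Gamma$ with $\varphi(\gamma)=\delta_\gamma\gamma\delta_\gamma^{-1}$. Can $\delta_\gamma$ be chosen independently of $\gamma$?}

\bigskip\noindent The answer is negative for certain finite $p$-groups \cite{Bur}. It is positive for finite simple groups \cite{F-S}, for torsion-free hyperbolic groups and for ${\rm SL}_n$ over a Euclidean domain (see the survey \cite{Kun}). For automorphisms, a positive answer is known as Grossman's property A \cite{Gro}.

The problem has a cohomological formulation. Let $\Gamma$ act on itself by conjugation. Ono \cite{Ono} defined the \emph{Shafarevich--Tate set} $\Sh(\Gamma)$ as the set of classes in $H^1(\Gamma,\Gamma)$ whose restriction to every cyclic subgroup is trivial. Attaching to $\varphi$ the cocycle $\gamma\mapsto\varphi(\gamma)\gamma^{-1}$ identifies $\Sh(\Gamma)$ with the set of locally inner endomorphisms, modulo composition with inner automorphisms (a remark of M.~Mazur, see \cite[Section 1]{Kun}). One says that $\Gamma$ is \emph{$\Sh$-rigid} if this set has one element. Kunyavski\u\i{} \cite[Section 2.3]{Kun} proposed the following.

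\begin{conj}\label{conj}
Let $k$ be a sufficiently large field and let $G$ be a simple algebraic group over $k$. The following groups are $\Sh$-rigid:
\begin{enumerate}[\rm (i)]
\item $G(k)$, if $G$ is split;
\item the points of a split group over a suitable ring;
\item $G(k)$, if $G$ is isotropic;
\item $G(k)$, if $G$ is anisotropic and splits over a quadratic extension;
\item the big subgroups of $G(k)$ that are rigid in the sense of Mostow and Margulis;
\item split Kac--Moody groups over $k$.
\end{enumerate}
\end{conj}

The work on Conjecture \ref{conj} that we know of concerns split groups. Bunina and Kunyavski\u\i{} \cite{B-K} studied Chevalley groups over local rings. Bunina, Kirakosyan and Treskunov \cite{B-K-T} treated adjoint groups of rank at most two over commutative rings in which suitable small primes are invertible, and they also discuss what remains to be checked in \cite{B-K}.

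Here we deal with parts (iii), (iv) and (v). Our main result is that (iii) and (iv) are false.

\begin{thm}\label{main}
Let $k$ be a number field with a real place, and suppose that none of $2$, $17$, $34$ is a square in $k$ (for instance $k=\Q$). Let $n\geq16$ be a power of $2$. Let $G$ be the special unitary group, relative to $k(\sqrt{-17})/k$, of one of the two hermitian forms
\[
x_1\ov{x}_1+\dots+x_{n-1}\ov{x}_{n-1}\pm x_n\ov{x}_n .
\]
Then $\Sh(G(k))$ has exactly two elements. The non-trivial one is given by conjugation by ${\rm diag}(u^{n/2},1,\dots,1)$, where $u=(-8+\sqrt{-17})/9$.
\end{thm}

Both groups are absolutely almost simple and simply connected, and they split over $k(\sqrt{-17})$. The group is anisotropic for the sign $+$ and isotropic for the sign $-$.

These examples come from Wang's counterexample to Grunwald's theorem \cite{Wang}, and our second result shows that a phenomenon of this kind is the only possible obstruction. For a finite group $H$ and an $H$-module $M$, let $\Hloc(H,M)$ be the group of classes in $H^1(H,M)$ that vanish on all cyclic subgroups. This is the first local cohomology group of Dvornicich and Zannier \cite{DZ}. For a commutative algebraic group $A$ over a number field $k$, let $\Sh^1(k,A)$ be the group of classes in $H^1(k,A)$ that vanish at every place. Semisimple groups are always assumed connected.

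\begin{thm}\label{bound}
Let $k$ be a finitely generated field of characteristic zero, let $G$ be a semisimple $k$-group with centre $Z$, and let $k(Z)$ be the splitting field of the Galois module $Z$. Then $\Sh(G(k))$ is naturally a subgroup of $\Hloc(\Gal(k(Z)/k),Z)$. If $k$ is a number field and $G(k_v)$ is compact for some real place $v$, this subgroup contains $2\,\Sh^1(k,Z)$.
\end{thm}

In particular $\Sh(G(k))$ is a finite abelian group. We obtain the following corrected form of (iii) and (iv), in which no assumption is made on the rank or on the splitting field of $G$.

\begin{cor}\label{simple}
Let $k$, $G$ and $Z$ be as in Theorem \ref{bound}, with $G$ absolutely almost simple. Then $\Sh(G(k))$ has at most two elements, and $G(k)$ is $\Sh$-rigid unless $8$ divides $|Z|$. In particular it is $\Sh$-rigid if $G$ is not of type $A_{8m-1}$ for any $m$.
\end{cor}

For part (v) the basic examples are the $S$-arithmetic groups, and for them the obstruction disappears.

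\begin{thm}\label{arith}
Let $k$ be a number field, let $S$ be a finite set of places containing the archimedean ones, and let $G$ be an absolutely almost simple $k$-group. Suppose that the $S$-congruence kernel of the simply connected cover of $G$ is finite and central. Then every infinite $S$-arithmetic subgroup of $G(k)$ is $\Sh$-rigid.
\end{thm}

We comment on the hypothesis, which we have not been able to remove. Serre's conjecture predicts it in higher rank, and Raghunathan established it for isotropic groups.

\begin{pro}\label{csp}
The hypothesis on the congruence kernel in Theorem \ref{arith} holds if $G$ is $k$-isotropic and $\sum_{v\in S}{\rm rank}_{k_v}G\geq2$.
\end{pro}

\begin{proof}
See \cite{Rag1} and \cite{Rag2}. The survey \cite{Pr-R} also lists many anisotropic groups for which the hypothesis is known.
\end{proof}

Together with the arithmeticity theorem of Margulis, this gives an unconditional statement.

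\begin{cor}\label{lattice}
Let $\Lambda$ be an irreducible non-cocompact lattice in a connected semisimple Lie group with trivial centre, no compact factor and real rank at least $2$. Then $\Lambda$ is $\Sh$-rigid.
\end{cor}

Finally, the bound of Corollary \ref{simple} does not extend to all semisimple groups.

\begin{cor}\label{odd}
Every finite abelian group of odd order is isomorphic to $\Sh(G(\Q))$ for some semisimple $\Q$-group $G$.
\end{cor}

We do not consider parts (ii) and (vi) of the conjecture, and we do not decide which of the two possibilities of Corollary \ref{simple} occurs for every group of type $A_{8m-1}$.

The paper is organized as follows. In Section \ref{sec2} we show that locally inner endomorphisms are algebraic, and we collect some facts on local cohomology. Section \ref{sec3} contains the construction of maximal tori that leads to Theorem \ref{bound} and Corollary \ref{simple}. In Section \ref{sec4} we prove two criteria on locally trivial cocycles and deduce Theorem \ref{main}. Section \ref{sec5} is devoted to arithmetic groups, and Section \ref{sec6} to Corollary \ref{odd}.

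\section{Basic properties of locally inner endomorphisms and of local cohomology}\label{sec2}

Let $k$ be a field of characteristic zero and let $G$ be a semisimple $k$-group with centre $Z$. We write $\ov G=G/Z$, and a bar denotes the image in $\ov G$ of an element or a subgroup of $G$. The group $\ov G(k)$ acts on $G(k)$ by conjugation. Recall that $G(k)$ is Zariski dense in $G$, and that the same holds for tori. An element of $\ov G$ is \emph{strongly regular} if its centralizer is a maximal torus. Such elements form a dense open subset of $\ov G$, and of each maximal torus.

\begin{lem}\label{alg}
Let $\Gamma\subseteq G(k)$ be a Zariski dense subgroup. Every locally inner endomorphism $\varphi$ of $\Gamma$ is conjugation by a unique element of $\ov G(k)$.
\end{lem}

\begin{proof}
Let $D\subseteq G\times G$ be the Zariski closure of the graph of $\varphi$. It is a $k$-subgroup, and its first projection is onto. If $(x,y)\in D$, then $x$ and $y$ have the same characteristic polynomial in every representation of $G$. Hence $\{x : (x,1)\in D\}$ is a closed normal subgroup of $G$ consisting of unipotent elements, and so it is trivial.

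Thus the second projection is injective. Since $\dim D\geq\dim G$, it is also onto, and the same argument now shows that the first projection is injective. So $D$ is the graph of a $k$-automorphism of $G$. This automorphism fixes the character of every irreducible representation. The outer automorphism group acts faithfully on the dominant weights, so the automorphism lies in $\ov G(k)$. Uniqueness follows from the density of $\Gamma$.
\end{proof}

The connecting map $\partial\colon\ov G(k)\to H^1(k,Z)$ is a homomorphism, and its kernel is the image of $G(k)$. By Lemma \ref{alg}, it identifies $\Sh(G(k))$ with a subgroup of $H^1(k,Z)$. We make this identification from now on. Put
\[
\mathcal N(G)=\bigcap_T\ker\big(H^1(k,Z)\to H^1(k,T)\big)=\bigcap_T\partial\big(\ov T(k)\big),
\]
where $T$ runs over the maximal $k$-tori of $G$.

\begin{lem}\label{tori}
We have $\Sh(G(k))\subseteq\mathcal N(G)$, with equality if $G$ is anisotropic.
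\end{lem}

\begin{proof}
Suppose that $g\in\ov G(k)$ induces a locally inner automorphism, and let $T$ be a maximal $k$-torus. Choose $\gamma\in T(k)$ with $\ov\gamma$ strongly regular. There is $\delta\in G(k)$ such that $\ov\delta^{-1}g$ fixes $\gamma$. Then $\ov\delta^{-1}g\in\ov T(k)$, and so $\partial g\in\partial(\ov T(k))$.

Conversely, let $G$ be anisotropic and let $\partial g\in\mathcal N(G)$. Every $\gamma\in G(k)$ is semisimple, so it lies in a maximal $k$-torus $T$. We can write $g=\ov\delta t$ with $\delta\in G(k)$ and $t\in\ov T(k)$, and then $g\gamma g^{-1}=\delta\gamma\delta^{-1}$.
\end{proof}

Let now $H$ be a finite group and let $M$ be an $H$-module. We call a cocycle $z$ \emph{locally trivial} if $z_\sigma\in(\sigma-1)M$ for all $\sigma\in H$. Such a cocycle vanishes on the elements that act trivially. Hence $\Hloc(H,M)$ depends only on the image of $H$ in ${\rm Aut}(M)$.

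The next lemma is a form of Sah's lemma \cite{Sah}. Homotheties are used in this way, for local-global divisibility, in \cite{DZ3}.

\begin{lem}\label{sah}
Suppose that a central element $c\in H$ acts on $M$ as $-1$. Then every class in $\Hloc(H,M)$ is represented by a cocycle $z$ such that $z_{\sigma c}=z_\sigma$ and $2z_\sigma=0$ for all $\sigma\in H$.
\end{lem}

\begin{proof}
After subtracting a coboundary we have $z_c=0$. Then $z_\sigma=z_{\sigma c}=z_{c\sigma}=-z_\sigma$.
\end{proof}

The link with tori is given by Tate--Nakayama duality. We write $X^*(T)$ for the character group of a torus $T$.

\begin{pro}\label{TN}
Let $L/k$ be a Galois extension of number fields with group $H$, and let $T$ be a $k$-torus split by $L$. The dual of the finite group $\Sh^1(k,T)$ embeds into $\Hloc(H,X^*(T)\otimes\Q/\Z)$, functorially in $T$.
\end{pro}

\begin{proof}
By \cite[Section 6.3]{P-R}, the dual of $\Sh^1(k,T)$ is naturally the group of classes in $H^2(H,X^*(T))$ that vanish on all decomposition groups. Every cyclic subgroup is a decomposition group. Moreover $H^2(H',X^*(T))\simeq H^1(H',X^*(T)\otimes\Q/\Z)$ for all subgroups $H'\subseteq H$, compatibly with restriction.
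\end{proof}

\section{Maximal tori and reduction to the local cohomology of the centre}\label{sec3}

By Lemma \ref{tori}, to bound $\Sh(G(k))$ we must find maximal tori in which a given class of $H^1(k,Z)$ survives. The aim of this section is the following proposition.

\begin{pro}\label{reduction}
If $k$ is finitely generated over $\Q$, then $\mathcal N(G)$ is contained in $\Hloc(\Gal(k(Z)/k),Z)$.
\end{pro}

We need two lemmas. The first one solves the problem over a $p$-adic field.

\begin{lem}\label{local}
Let $F$ be a finite extension of $\Q_p$, let $G$ be a quasi-split semisimple $F$-group with centre $Z$, and let $a\in H^1(F,Z)$ be non-zero. Then $a$ has non-zero image in $H^1(F,T)$ for some maximal $F$-torus $T$ of $G$.
\end{lem}

\begin{proof}
Let $T_0$ be a maximal $F$-torus contained in a Borel subgroup defined over $F$. Let $Y=X^*(T_0)$, let $Q\subseteq Y$ be the root lattice and let $W$ be the Weyl group. The Cartier dual of $Z$ is $Y/Q$. By local Tate duality there is a cocycle $\xi$ with values in $Y/Q$ such that $a\cup\xi\neq0$ in ${\rm Br}(F)$.

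Consider the alcoves of $Y\otimes\R$ cut out by the hyperplanes on which some coroot takes an integral value. They are permuted by $Y\rtimes W$, and simply transitively by $Q\rtimes W$ (see \cite[Chapter VI, \S2]{Bou}). So the stabilizer $\Omega$ of the fundamental alcove in $Y\rtimes W$ maps isomorphically onto $Y/Q$. The Galois group preserves the simple roots, hence the fundamental alcove, and this isomorphism is Galois equivariant. Therefore $\xi$ lifts to a cocycle $\sigma\mapsto(\lambda_\sigma,w_\sigma)$ with values in $\Omega$. This means that
\[
w_{\sigma\tau}=w_\sigma\,\sigma(w_\tau),\qquad
\lambda_{\sigma\tau}=\lambda_\sigma+w_\sigma\sigma(\lambda_\tau).
\]

By a theorem of Gille \cite{Gil} and Raghunathan \cite{Rag3}, in a quasi-split group every cocycle with values in $W$ comes from a maximal torus. That is, there is $x\in G(\ov F)$ such that $x^{-1}\sigma(x)$ normalizes $T_0$ and represents $w_\sigma$, for all $\sigma$. The torus $T=xT_0x^{-1}$ is defined over $F$, and $X^*(T)$ is the group $Y$ with $\sigma$ acting as $w_\sigma\sigma$. So $\lambda$ is a cocycle with values in $X^*(T)$, and restricting characters to $Z$ sends it to $\xi$. If $a_T$ is the image of $a$ in $H^1(F,T)$, we get $a_T\cup\lambda=a\cup\xi\neq0$.
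\end{proof}

The second lemma is a standard variant of the embedding theorem of Cassels \cite{Cas}.

\begin{lem}\label{embed}
Let $k$ be finitely generated over $\Q$, let $G$ be a semisimple $k$-group, let $k'/k$ be a finite Galois extension and let $\sigma\in\Gal(k'/k)$. There is an embedding of $k$ into a finite extension $F$ of some $\Q_p$ such that $k$ is dense in $F$, the group $G_F$ is quasi-split, and the image of $\Gal(\ov F/F)$ in $\Gal(k'/k)$ is conjugate to $\langle\sigma\rangle$.
\end{lem}

\begin{proof}
Choose a smooth finitely generated $\Z$-algebra $B$ with fraction field $k$, over which $G$ extends to a semisimple group scheme and $k'$ to a finite \'etale Galois cover. By the Chebotarev theorem for schemes \cite[Chapter 9]{Ser2}, some maximal ideal $\mathfrak m$ of $B$ has Frobenius conjugate to $\sigma$. Let $\OO$ be the ring of Witt vectors of $B/\mathfrak m$, and let $F$ be its fraction field.

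By smoothness, the homomorphisms $B\to\OO$ that lift $B\to B/\mathfrak m$ form a polydisc $(p\OO)^d$. A non-zero element of $B$ defines a non-zero power series on it, whose zero set is closed and nowhere dense. As $B$ is countable, Baire's theorem gives an injective lift. The closure of its image is a $\Z_p$-algebra that surjects onto $\OO/p\OO$, so it is $\OO$. Finally $G_F$ is quasi-split, because it extends to a semisimple group scheme over $\OO$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
Let $a\in\mathcal N(G)$. It is inflated from $H^1(\Gal(k'/k),Z)$ for some finite Galois extension $k'/k$ containing $k(Z)$. Fix $\sigma\in\Gal(k'/k)$ and let $F$ be as in Lemma \ref{embed}.

Suppose that $a$ is non-zero in $H^1(F,Z)$, and let $T_F$ be a torus given by Lemma \ref{local}. The $G(F)$-conjugates of the regular elements of $\Lie(T_F)$ form a non-empty open subset of $\Lie(G)\otimes_kF$. This subset contains an element of $\Lie(G)$. The centralizer of that element is a maximal $k$-torus $T$, conjugate to $T_F$ under $G(F)$. Then $a$ is non-zero in $H^1(F,T)$, which contradicts $a\in\mathcal N(G)$.

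So $a$ vanishes over $F$. Inflation is injective on $H^1$, and hence the restriction of $a$ to $\langle\sigma\rangle$ is zero. This holds for every $\sigma$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
The first assertion follows from Lemma \ref{tori} and Proposition \ref{reduction}.

Suppose that $k$ is a number field and that $G(k_v)$ is compact, with $v$ real. Let $T$ be a maximal $k$-torus and let $H$ be the image of the Galois group in ${\rm Aut}(X^*(T))$. As $T(k_v)$ is compact, complex conjugation at $v$ acts on $X^*(T)$ as $-1$. By Lemma \ref{sah} and Proposition \ref{TN}, the group $\Sh^1(k,T)$ is killed by $2$. Hence $2\,\Sh^1(k,Z)\subseteq\mathcal N(G)$. Since $G$ is anisotropic, we have $\mathcal N(G)=\Sh(G(k))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
The group $Z$ is cyclic or isomorphic to $(\Z/2\Z)^2$, and $8$ can divide its order only in type $A_{8m-1}$. Let $M$ be the $p$-primary part of $Z$ and let $H$ be the image of the Galois group in ${\rm Aut}(M)$. If a $p$-Sylow subgroup of $H$ is cyclic, then $\Hloc(H,M)=0$. This is so when $p$ is odd or $|M|\leq4$.

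In the remaining case $M\simeq\Z/2^j\Z$ with $j\geq3$, and $H$ is not cyclic. Then $-1\in H$ and $H/\{\pm1\}$ is cyclic. By Lemma \ref{sah}, every class in $\Hloc(H,M)$ is represented by a homomorphism $H/\{\pm1\}\to M[2]$, and there are at most two of these.
\end{proof}

\section{Two algebraic criteria and proof of Theorem \ref{main}}\label{sec4}

For a special unitary group we have $2\,\Sh^1(k,Z)=0$, so the lower bound of Theorem \ref{bound} says nothing. We need more precise information on the values of locally trivial cocycles.

Let $X$ be a set with an even number $n$ of elements, and let $M$ be the group of functions $X\to\Q/\Z$ modulo the constant ones. An element $(\pi,\epsilon)$ of $\Sym(X)\times\{\pm1\}$ acts on $M$ by $m\mapsto\epsilon\,\pi m$. Every element of $M[2]$ is represented by a function $\frac12\one_Y$ with $Y\subseteq X$. The subset $Y$ is unique up to complement, so the parity of $|Y|$ is well defined. We put
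\[
M^0=\left\{\tfrac12\one_Y : |Y|\text{ is even}\right\}\subseteq M[2].
\]
Let $H$ be a subgroup of $\Sym(X)\times\{\pm1\}$.

\begin{lem}\label{crit1}
If $(1,-1)\in H$, then every class in $\Hloc(H,M)$ is represented by a cocycle with values in $M^0$.
\end{lem}

\begin{proof}
Choose a representative $z$ as in Lemma \ref{sah}. Let $(\pi,\epsilon)\in H$. Both $(\pi,1)$ and $(\pi,-1)$ lie in $H$, and $z$ takes the same value $\frac12\one_Y$ on them. We must show that $|Y|$ is even.

Suppose first that all cycles of $\pi$ have even length. Choose $s\colon X\to\{\pm1\}$ with $s(\pi x)=-s(x)$, and put $f(m)=\sum_xs(x)m(x)$. Then $f$ vanishes on the constants and $f(\pi m)=-f(m)$. The local condition at $(\pi,-1)$ gives $\frac12\one_Y=-\pi m-m$ in $M$, for some $m$. Applying $f$, we get $|Y|/2=0$ in $\Q/\Z$.

Suppose now that $\pi$ has a cycle of odd length $l$. The local condition at $(\pi,1)$ gives an equality of functions $\frac12\one_Y=\pi m-m+\kappa$, with $\kappa\in\Q/\Z$ constant. Summing over the cycle we find $2l\kappa=0$, and summing over $X$ we find $|Y|/2=n\kappa$. Hence $l|Y|/2=nl\kappa=0$ in $\Q/\Z$, and $|Y|$ is even.
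\end{proof}

In the isotropic case $H$ need not contain a homothety. The second criterion shows that an element which differs from one by a transposition is enough.

\begin{lem}\label{crit2}
Suppose that $n\geq8$ is a power of $2$, that $H$ is transitive on $X$, and that $(\tau,-1)\in H$ for some transposition $\tau$. Then every class in $\Hloc(H,M)$ is represented by a cocycle with values in $M^0$.
\end{lem}

\begin{proof}
For a subset $e\subseteq X$ with two elements, let $\tau_e$ be the corresponding transposition and let $c_e=(\tau_e,-1)$. Call $e$ an \emph{edge} if $c_e\in H$. We obtain an $H$-invariant graph on $X$, which is regular of some degree $r\geq1$. It has $nr/2>3r$ edges, so any three vertices are avoided by some edge. Let $N$ be the normal subgroup of $H$ generated by the $c_e$, for $e$ an edge.

Let $z$ be a locally trivial cocycle. We first modify $z$ by a coboundary so that it vanishes on $N$. Represent $z_{c_e}$ by a function $z_e$. By the local condition, $z_e$ is of the form $-\tau_em-m$ up to a constant, so it takes the same value at the two ends of $e$. For two edges $e$ and $f$, the local condition at $c_ec_f$ reads
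\begin{equation}\label{two}
z_e-\tau_ez_f=\tau_e\tau_fm-m+\kappa
\end{equation}
for some function $m$ and some constant $\kappa$. In particular $z_e-z_f$ is constant outside $e\cup f$.

It follows that $d(x,y)=z_e(x)-z_e(y)$ does not depend on the choice of an edge $e$ avoiding $x$ and $y$. Using an edge that avoids three given vertices, we get $d(x,y)+d(y,y')=d(x,y')$. So there is a function $\zeta$ on $X$ such that $z_e-\zeta$ is constant outside $e$, for every edge $e$. Add to $z$ the coboundary of a function $m$ with $2m=\zeta$. We may then take $z_e=t_e\one_e$, with $t_e\in\Q/\Z$.

Apply \eqref{two} with $f$ disjoint from $e$. Evaluating outside $e\cup f$ gives $\kappa=0$, and summing over the two ends of $e$ gives $2t_e=0$. Now choose a spanning tree in each component of the graph. There is a function $m\colon X\to\frac12\Z/\Z$ with $m(x)+m(y)=t_e$ for every edge $e=\{x,y\}$ of these trees. After adding its coboundary, $z$ vanishes on the subgroup $N'$ generated by the $c_e$ with $e$ in one of the trees. The group $N'$ induces the full symmetric group on each component. So every $c_e$ is conjugate under $N'$ to one of the generators of $N'$, and $N'=N$.

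Since $z$ vanishes on the normal subgroup $N$, its values lie in $M^N$. It remains to see that $M^N\subseteq M^0$. Let $m$ represent an element of $M^N$, so that $m+\tau_em$ is constant for every edge $e$. Then $2m$ is constant outside each edge, hence on $X$, and we may assume $2m=0$. The constant $m+\tau_em$ is now zero, so $m$ takes the same value at the two ends of $e$. Thus $m=\frac12\one_Y$, where $Y$ is a union of components. By transitivity the components all have the same size. This size is greater than $1$ and divides $n$, so it is even.
\end{proof}

For the rest of the section, $k$, $n$, $G$ and $u$ are as in Theorem \ref{main}, and $v_0$ is a real place of $k$. Let $K=k(\sqrt{-17})$. On $K$, and on its tensor products with $k$-algebras, a bar denotes the conjugation of $K/k$. Let $R$ be the norm one torus of $K/k$. The element $y=(1+\sqrt{-17})/3$ satisfies
\[
y\ov y=2,\qquad u=y^2/2,
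\]
and so $u\in R(k)$. The next lemma is the analogue for $R$ of Wang's example.

\begin{lem}\label{wang}
For every place $v$ of $k$, the element $u^4$ is an eighth power in $R(k_v)$. The element $u^{n/2}$ is not an $n$-th power in $K$.
\end{lem}

\begin{proof}
One of $2$, $17$, $34$ is a square in each completion of $\Q$, and hence is equal to $s^2$ for some $s\in k_v$. According to the case, define $\rho\in K\otimes_kk_v$ by
\[
\rho=s,\qquad\rho=1+\sqrt{-17}/s,\qquad\rho=2\sqrt{-17}/s.
\]
In all three cases $\rho\ov\rho=2$ and $\rho^8=16$. So $y/\rho\in R(k_v)$ and $(y/\rho)^8=u^4$.

Suppose that $u^{n/2}=\lambda^n$ with $\lambda\in K$. Then $u/\lambda^2$ is a root of unity of $2$-power order. Neither $-1$ nor $17$ is a square in $k$, so $\sqrt{-1}\notin K$ and $u=\pm\lambda^2$. Hence $2$ or $-2$ is a square in $K$, and one of $\pm2$, $\pm34$ is a square in $k$. This contradicts our assumptions.
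\end{proof}

The two criteria turn this local information into a global norm.

\begin{pro}\label{norm}
Let $E_0/k$ be a field extension of degree $n$ with at most one complex place above $v_0$, and let $E=K\otimes_kE_0$. There is $t\in E$ such that $t\ov t=1$ and $N_{E/K}(t)=u^{n/2}$.
\end{pro}

\begin{proof}
Define a torus $T$ by the exact sequence
\[
1\longrightarrow T\longrightarrow\Res_{E_0/k}R\xrightarrow{\ N_{E/K}\ }R\longrightarrow1 .
\]
It contains $R[n]$, embedded diagonally. Choose $r\in R(\ov k)$ with $r^{n/2}=u^{n/4}$, and let $b\in H^1(k,R[n/2])$ be the class of $\sigma\mapsto\sigma(r)/r$. As a point of $\Res_{E_0/k}R$, the element $r$ has norm $r^n=u^{n/2}$. So we have to prove that the image of $b$ in $H^1(k,T)$ is zero.

Since $16$ divides $n$, Lemma \ref{wang} shows that $u^{n/4}$ is an $(n/2)$-th power in every $R(k_v)$. Hence $b\in\Sh^1(k,R[n/2])$. Let $T'=T/R[2]$, and let $q\colon T'\to T$ be induced by squaring. It maps $R[n]/R[2]$ isomorphically onto $R[n/2]$. Therefore the image of $b$ in $H^1(k,T)$ lies in the image of
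\[
q_*\colon\Sh^1(k,T')\longrightarrow\Sh^1(k,T).
\]
We show that $q_*=0$.

Let $X$ be the set of $k$-embeddings of $E_0$ into $\ov k$. Let $H$ be the image of the Galois group in $\Sym(X)\times\{\pm1\}$, the second coordinate being the action on $\sqrt{-17}$. Then $X^*(T)$ is $\Z^X$ modulo the constants, with $(\pi,\epsilon)$ acting as $\epsilon\pi$, and $X^*(T)\otimes\Q/\Z=M$. The sublattice $X^*(T')$ consists of the functions with even sum, and $q$ induces the map $\chi\mapsto2\chi$ from $X^*(T)$ to $X^*(T')$. So the kernel of
\[
q^*\colon M\longrightarrow X^*(T')\otimes\Q/\Z
\]
is $\frac12X^*(T')/X^*(T)=M^0$.

The group $H$ is transitive on $X$. Complex conjugation at $v_0$ maps to $(1,-1)$, or to $(\tau,-1)$ with $\tau$ a transposition. By Lemma \ref{crit1} or Lemma \ref{crit2}, the map $q^*$ kills $\Hloc(H,M)$. By Proposition \ref{TN}, the dual of $q_*$ is zero, and so $q_*=0$.
\end{proof}

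Let $V=K^n$, equipped with the hermitian form that defines $G$. At $v_0$ it has signature $(n,0)$ or $(n-1,1)$. So its totally isotropic subspaces have dimension at most $1$, even after completion at $v_0$.

\begin{lem}\label{elements}
Let $\gamma\in G(k)$. Suppose that $V$ is not an orthogonal direct sum of two non-zero $\gamma$-stable subspaces. Then $K[\gamma]$ is a field of the form $K\otimes_kE_0$, with $E_0$ as in Proposition \ref{norm}, and the adjoint involution acts on it by $t\mapsto\ov t$.
\end{lem}

\begin{proof}
We claim that $V$ is a simple $K[\gamma]$-module. Otherwise there is a non-zero proper stable subspace $W$, which must be degenerate. Then $\ell=W\cap W^\perp$ is a stable isotropic line, on which $\gamma$ acts by some $\lambda\in K$. The sum of the generalized eigenspaces for $\lambda$ and $\ov\lambda^{-1}$ is stable and non-degenerate, so it is $V$.

If $\lambda\neq\ov\lambda^{-1}$, both eigenspaces are totally isotropic, and $n\leq2$. So $\nu=\lambda^{-1}\gamma$ is a unipotent isometry. It acts trivially on $\ell^\perp/\ell$, which is definite at $v_0$. Hence $\nu-1$ has rank at most $2$. Its kernel has dimension at least $2$, so it contains an anisotropic vector. The line spanned by this vector is a stable orthogonal summand, a contradiction.

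Thus $E=K[\gamma]$ is a field of degree $n$ over $K$. The adjoint of $\gamma$ is $\gamma^{-1}$, so the adjoint involution preserves $E$, and it induces the conjugation on $K$. If $E_0$ is its fixed field, then $E=K\otimes_kE_0$. The completion of $V$ at $v_0$ is an orthogonal sum indexed by the places of $E_0$ above $v_0$. At a complex place the completion of $E$ is $\C\times\C$, and the involution exchanges the two factors. So the corresponding summand contains an isotropic line, and there is at most one such place.
\end{proof}

All the ingredients of the main theorem are now available.

\begin{thmagain}[Theorem \ref{main}]
For $k$, $n$, $G$ and $u$ as above, $\Sh(G(k))$ has exactly two elements, and the non-trivial one is given by conjugation by $g={\rm diag}(u^{n/2},1,\dots,1)$.
\end{thmagain}

\begin{proof}
The matrix $g$ is unitary, so it normalizes $G(k)$. Let $\gamma\in G(k)$. We look for a unitary transformation $t$ of $V$ that commutes with $\gamma$ and has determinant $u^{n/2}$.

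Suppose that $V$ is an orthogonal sum of stable subspaces of dimensions $m$ and $n-m$, with $0<m<n$. As $n$ is a power of $2$, there are integers $i$ and $j$ with $im+j(n-m)=n/2$. We let $t$ act on the two summands by $u^i$ and $u^j$. If there is no such decomposition, Lemma \ref{elements} and Proposition \ref{norm} provide $t$ inside $K[\gamma]$, where the determinant is the norm to $K$.

In both cases $\delta=gt^{-1}$ belongs to $G(k)$, and $g\gamma g^{-1}=\delta\gamma\delta^{-1}$. So conjugation by $g$ is locally inner.

Suppose that it agrees with conjugation by some $\delta\in G(k)$. Then $\delta^{-1}g$ centralizes the Zariski dense subgroup $G(k)$, so it is a scalar $\lambda\in K$. Taking determinants we get $u^{n/2}=\lambda^n$, which contradicts Lemma \ref{wang}. Hence $\Sh(G(k))$ is non-trivial, and by Corollary \ref{simple} it has two elements.
\end{proof}

\section{Proof of Theorem \ref{arith} and Corollary \ref{lattice}}\label{sec5}

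We shall construct an element of an arithmetic group whose centralizer does not grow in a given larger arithmetic group. Standard facts on $S$-arithmetic groups, such as finiteness of covolume, Zariski density, behaviour under isogenies and strong approximation, can be found in \cite{P-R} and \cite{Mar}.

Let $T$ be a torus over a number field $k$, and let $\p$ be a prime at which $T$ splits. For $t\in T(k_\p)$ we write $t\equiv1\pmod\p$ if $\chi(t)\in1+\p\OO_\p$ for all $\chi\in X^*(T)$. We need the following version of a theorem of Chevalley \cite{Che}.

\begin{lem}\label{chev}
Let $A\subseteq T(k)$ be a finitely generated subgroup, let $B\subseteq A$ be a subgroup of finite index, and let $\Sigma$ be a finite set of places. There is a finite set $P$ of primes outside $\Sigma$, at which $T$ splits, such that $B$ contains every $t\in A$ with $t\equiv1\pmod\p$ for all $\p\in P$.
\end{lem}

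\begin{proof}
Let $L/k$ be a finite Galois extension that splits $T$ and contains $\sqrt{-1}$, so that $T(L)\simeq(L^*)^r$. The elements of $T(L)$ having a positive power in $A$ form a finitely generated group, by the $S$-unit theorem. Let $m$ be the index of $B$ in this group. Then $A\cap T(L)^m\subseteq B$.

Since $\sqrt{-1}\in L$, an element of $L^*$ which is a local $m$-th power at a set of primes of density one is an $m$-th power \cite[Theorem 9.1.11]{NSW}. Hence, for each non-trivial class of the finite group $A/(A\cap T(L)^m)$, we can choose a prime $\p\notin\Sigma$, prime to $m$ and totally split in $L$, such that this class is non-trivial modulo $T(k_\p)^m$. Let $P$ be the set of chosen primes. By Hensel's lemma, $t\equiv1\pmod\p$ implies $t\in T(k_\p)^m$, and the lemma follows.
\end{proof}

Let $k$, $S$ and $G$ be as in Theorem \ref{arith}, and assume that the $S$-arithmetic subgroups are infinite. Let $\wt G$ be the simply connected cover of $G$, and let $\widehat G$ be the completion of $\wt G(k)$ for the topology defined by its $S$-arithmetic subgroups. By strong approximation there is an exact sequence
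\[
1\longrightarrow C\longrightarrow\widehat G\longrightarrow\wt G({\mathbb A}^S)\longrightarrow1,
\]
where ${\mathbb A}^S$ is the ring of adeles outside $S$. The hypothesis of Theorem \ref{arith} is that $C$ is finite and central in $\widehat G$.

\begin{pro}\label{centralizer}
Let $\Gamma_0\subseteq\Delta$ be $S$-arithmetic subgroups of $\ov G(k)$. There is an element of $\Gamma_0$ whose centralizer in $\Delta$ is contained in $\Gamma_0$.
\end{pro}

\begin{proof}
The group $\Gamma_0$ has a neat subgroup of finite index \cite[\S17]{Bor}. It is Zariski dense, so it contains a strongly regular element $\gamma_0$. By neatness the Zariski closure of $\langle\gamma_0\rangle$ is connected. Hence all non-zero powers of $\gamma_0$ have the same centralizer, a maximal torus $\ov T$. Let $\wt T$ be its preimage in $\wt G$. For any $h\in\wt G(k)$, some non-zero power of $h\gamma_0h^{-1}$ lies in $\Gamma_0$. So it is enough to find $h\in\wt G(k)$ such that
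\begin{equation}\label{goal}
h\ov T(k)h^{-1}\cap\Delta\subseteq\Gamma_0 .
\end{equation}

For $v\notin S$ choose a compact open subgroup $D_v\subseteq\ov G(k_v)$ containing $\Delta$, equal to $\ov G(\OO_v)$ for almost all $v$. Choose a compact open subgroup $U\subseteq\widehat G$ with the following properties:
\begin{enumerate}
\item $U$ maps isomorphically onto a product $\prod_{v\notin S}U_v\subseteq\wt G({\mathbb A}^S)$;
\item the image of $U_v$ in $\ov G(k_v)$ is contained in $D_v$;
\item the image of $U\cap\wt G(k)$ in $\ov G(k)$ is contained in $\Gamma_0$.
\end{enumerate}
This is possible because $C$ is finite. The preimage of $\prod U_v$ in $\widehat G$ is then $U\times C$.

Let $A$ be the group of $t\in\ov T(k)$ that lie in $D_v$ for all $v\notin S$. It is finitely generated, and the image $B$ of $U\cap\wt T(k)$ has finite index in it. Let $P$ be given by Lemma \ref{chev}. We take $\Sigma\supseteq S$ so large that, for every $\p\in P$, the following hold: $\p$ divides neither $|C|$ nor the order of the centre of $\wt G$; the pair $(\wt G,\wt T)$ extends to a semisimple group scheme with a split maximal torus over $\OO_\p$; and $U_\p=\wt G(\OO_\p)$, $D_\p=\ov G(\OO_\p)$.

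For $\p\in P$ choose a uniformizer $\varpi$, a system of simple roots, and parametrizations $x_\alpha$ of the root subgroups over $\OO_\p$. Put
\[
h_\p=\prod_{\alpha\text{ simple}}x_\alpha(\varpi^{-1})\in\wt G(k_\p).
\]
For $t\in\ov T(k_\p)$ we have $h_\p th_\p^{-1}=\nu t$, where $\nu$ lies in the unipotent radical of the Borel subgroup and has coordinate $(1-\alpha(t))/\varpi$ at each simple root $\alpha$. The simple roots generate $X^*(\ov T)$, and therefore
\begin{equation}\label{shrink}
h_\p th_\p^{-1}\in D_\p\quad\Longrightarrow\quad t\equiv1\pmod\p .
\end{equation}
Let $\widehat h\in\widehat G$ lift the adele with components $h_\p$ for $\p\in P$ and $1$ elsewhere. By density we can choose $h\in\wt G(k)\cap U\widehat h$. We claim that $h$ satisfies \eqref{goal}.

Let $t\in\ov T(k)$ be such that $hth^{-1}\in\Delta$. For $v\notin S\cup P$ we have $h\in U_v$, and so $t\in D_v$. For $\p\in P$ we have $h\in U_\p h_\p$, and so $t\equiv1\pmod\p$ by \eqref{shrink}. Hence $t\in A$, and then $t\in B$ by the choice of $P$. Let $\wt t\in U\cap\wt T(k)$ be a lift of $t$.

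For $\p\in P$ the isogeny $\wt T\to\ov T$ has degree prime to $\p$. So in $\wt T(k_\p)$ we can write $\wt t$ as the product of a central element of $\wt G(k_\p)$ and an element $w_\p\equiv1\pmod\p$. Let $w\in U$ be the element with components $w_\p$ for $\p\in P$ and $1$ elsewhere, and put $x=\wt tw^{-1}\in U$.

The image of $x$ in $\wt G({\mathbb A}^S)$ commutes with $\prod_{\p\in P}\wt G(k_\p)$. Since $C$ is central, taking the commutator with $x$ defines a homomorphism from this product to $C$. Each $\wt G(k_\p)$ is perfect, because $\wt G$ is simply connected and split over $k_\p$. So this homomorphism is trivial, and $x$ commutes with $\widehat h$.

Next, $h_\p w_\p h_\p^{-1}$ maps into $\ov G(\OO_\p)$, so it lies in $\wt G(\OO_\p)$. Hence $\widehat hw\widehat h^{-1}\in U\times C$. The closed subgroup generated by $w$ has order prime to $|C|$, so the component in $C$ is trivial. We conclude that $\widehat h\,\wt t\,\widehat h^{-1}=x\,\widehat hw\widehat h^{-1}\in U$. Therefore $h\wt th^{-1}\in U\cap\wt G(k)$, and $hth^{-1}\in\Gamma_0$.
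\end{proof}

\begin{thmagain}[Theorem \ref{arith}]
If $C$ is finite and central, then every infinite $S$-arithmetic subgroup $\Gamma\subseteq G(k)$ is $\Sh$-rigid.
\end{thmagain}

\begin{proof}
By Lemma \ref{alg}, a locally inner endomorphism of $\Gamma$ is conjugation by some $g\in\ov G(k)$. The group $\ov\Gamma$ is a lattice in $\prod_{v\in S}\ov G(k_v)$, and its subgroup $g\ov\Gamma g^{-1}$ has the same covolume. So $g$ normalizes $\ov\Gamma$. By Zariski density, some finite subset of $\ov\Gamma$ has trivial centralizer. Hence the normalizer of $\ov\Gamma$ is discrete, and $\ov\Gamma$ has finite index in it. Thus $\Delta=\langle\ov\Gamma,g\rangle$ is $S$-arithmetic.

By Proposition \ref{centralizer}, there is $\gamma\in\Gamma$ such that the centralizer of $\ov\gamma$ in $\Delta$ is contained in $\ov\Gamma$. Choose $\delta\in\Gamma$ with $g\gamma g^{-1}=\delta\gamma\delta^{-1}$. Then $\ov\delta^{-1}g$ lies in this centralizer. So $g\in\ov\Gamma$, and the endomorphism is inner.
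\end{proof}

\begin{proof}[Proof of Corollary \ref{lattice}]
By the arithmeticity theorem for non-cocompact lattices \cite[Chapter IX]{Mar}, there are a number field $k$ and an isotropic absolutely simple adjoint $k$-group $G$ such that the Lie group is $G(k\otimes_\Q\R)^0$ and $\Lambda$ is commensurable with $G(\OO_k)$. Since $G$ is adjoint, the commensurator of $G(\OO_k)$ in $G(k\otimes_\Q\R)$ is $G(k)$. So $\Lambda$ is an arithmetic subgroup of $G(k)$. Proposition \ref{csp} and Theorem \ref{arith} apply, with $S$ the set of archimedean places.
\end{proof}

\section{Proof of Corollary \ref{odd}}\label{sec6}

We make the two bounds of Theorem \ref{bound} coincide. The Galois module that we use is the augmentation ideal, which also underlies Serre's counterexample to the Hasse principle for torsors under semisimple groups \cite[Chapter III, 4.7]{Ser1}.

\begin{coragain}[Corollary \ref{odd}]
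Every finite abelian group of odd order is isomorphic to $\Sh(G(\Q))$ for some semisimple $\Q$-group $G$.
\end{coragain}

\begin{proof}
Let $m>1$ be odd and put $n=m^2$. We construct $G$ such that $G(\R)$ is compact and
\[
\Sh^1(\Q,Z)=\Hloc(\Gal(\Q(Z)/\Q),Z)\simeq\Z/m\Z .
\]
The corollary then follows from Theorem \ref{bound}, applied to products of such groups.

Choose a prime $q_1\equiv1\pmod m$, and let $F_1$ be the subfield of degree $m$ of $\Q(\zeta_{q_1})$. Choose a prime $q_2$ totally split in $F_1(\zeta_m,q_1^{1/m})$, and let $F_2$ be the subfield of degree $m$ of $\Q(\zeta_{q_2})$. Then $q_1$ splits totally in $F_2$, and $q_2$ in $F_1$. So $F=F_1F_2$ is a totally real field with Galois group $H\simeq(\Z/m\Z)^2$, and all its decomposition groups are cyclic.

Let $I$ be the augmentation ideal of $(\Z/n\Z)[H]$. For every subgroup $H'\subseteq H$ we have
\[
H^1(H',I)\simeq\widehat H^0(H',\Z/n\Z)=\Z/|H'|\Z,
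\]
and restriction corresponds to reduction. Hence $\Hloc(H,I)\simeq m\Z/m^2\Z$. As the decomposition groups are cyclic, this group is $\Sh^1(\Q,I)$.

Let $L=F(\zeta_n+\zeta_n^{-1})$, and let $G_1$ be the special unitary group of $\sum_{i=1}^nx_i\ov x_i$ relative to $L(\zeta_n)/L$. Its centre is the constant group $\Z/n\Z$ over $L$. So the centre of $\Res_{L/\Q}G_1$ is $(\Z/n\Z)[\Gal(L/\Q)]$. The module $I$ has two generators, and hence it is a quotient of the centre of $(\Res_{L/\Q}G_1)^2$. Dividing by the kernel, we get a semisimple $\Q$-group $G$ with centre $I$, and $G(\R)$ is compact.
\end{proof}

\end{document}
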